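\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Lc}{\mathcal{L}}

\begin{document}
\title{Aging solutions of the mode coupling theory of structural glasses at all temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The long time equations of the non equilibrium mode coupling theory are studied for any finite number of wave vectors and arbitrary non negative, irreducible vertices. A single aging regime suffices close to a generic glass transition, but not in general: $n$ modes can require $n$ time scales. It is proved that a solution always exists once a hierarchy of time scales is admitted. On each scale the fluctuation dissipation ratio is independent of the wave vector and the scaling functions are completely monotone. Every non zero plateau is critical. Neither a free energy nor a symmetry of the vertices is needed. The proof reduces the equations to an obstacle problem for a curve, which is solved by introducing a lag of one step.
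\end{abstract}

\pacs{64.70.P-, 61.43.Fs, 05.70.Ln}
\maketitle

\section{Introduction}

A glass keeps changing long after it has been formed. Its fast degrees of freedom obey the fluctuation dissipation theorem (FDT) at the bath temperature $T$, while the slow rearrangements of its structure violate it by a factor $X<1$, the fluctuation dissipation ratio \cite{ck93,barrat99}. The quantity $T/X$ can be called a temperature only if it is the same on all length scales \cite{ckp97}. Latz \cite{latz01} obtained this property from a wave vector dependent mode coupling theory (MCT) of the quench. He assumed that the FDT regime is followed by a single aging regime. He found that the ratios of all wave vectors must then agree, and that their common value holds the glass at a critical bifurcation. It was not shown that these conditions can be met.

Models with one correlator indicate that this is a real question. There the solution with one aging regime can be lost on cooling \cite{rizzo13}, and a whole hierarchy of time scales may be needed \cite{ck94,fm94}. The most complete classification is due to Lang et al.\ \cite{lang26}. It covers spherical spin glasses with two interaction terms at zero temperature and leaves non gradient dynamics open. With several correlators, solutions are known if all modes are slaved to one \cite{ckl96}, and for coupled $p$-spin systems \cite{ckp97,ck00,cc26}. These constructions do not carry over to a liquid. Its correlators decay along an unknown curve in a space of many dimensions. Moreover, its vertices are not symmetric in all three wave vectors, so no free energy is available whose extremum would supply a solution.

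In this letter I prove that the asymptotic equations nevertheless always have a solution, and I determine its structure. The universality and the criticality found in \cite{latz01} turn out to hold on every time scale, but one aging regime is not always enough. Like those of \cite{latz01,lang26}, the results concern the asymptotic equations. I do not prove that a given quench converges to their solution.

Let $q=1,\dots,n$ label a grid of wave numbers. For $t>t'$ let $\phi_q(t,t')$ be the density correlator divided by the asymptotic structure factor $S_q$. Let $N_q(t,t')$ be the susceptibility, in units in which the FDT reads $N_q=\partial_{t'}\phi_q$. At long times the thermostat and the correlations with the initial state are dropped in \cite{latz01}, and the equations take the form
\begin{align}
(D_q+\mu_q)N_q(t,t')&=\delta(t-t')+\int_{t'}^t dt''\,\Sigma_q(t,t'')N_q(t'',t'),\label{N}\\
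(D_q+\mu_q)\phi_q(t,t')&=\int_0^t dt''\,\Sigma_q(t,t'')\phi_q(t'',t')+\int_0^{t'}dt''\,M_q(t,t'')N_q(t',t'').\label{C}
\end{align}
Here $M_q=\F_q(\phi)$ and $\Sigma_q=\sum_kA_{qk}(\phi)N_k$, with $A_{qk}=\partial\F_q/\partial\phi_k$. The operator $D_q$ is proportional to $\partial_t^2$ for Newtonian and to $\partial_t$ for Brownian dynamics. The constants $\mu_q$ enforce $\phi_q(t,t)=1$.

In \cite{latz01} the functional is $\F_q=\frac12S_q\sum_{kp}v_{qkp}\phi_k\phi_p$. I admit any polynomials with non negative coefficients and without constant or linear terms. The only further assumption is that $A(f)$ is irreducible for every $f\ne0$ in $[0,1]^n$, i.e.\ that the modes do not split into groups of which one ignores the other. Products, quotients and inequalities of vectors are meant componentwise.

Irreducibility has a consequence which I call the {\em contact property}. Let $0\le\xi\le f$. Suppose that $\xi_q=f_q$ for some $q$, and that $\F_q(\xi)=\F_q(f)$ for each such $q$. Then $\xi=f$. Indeed, $\F_q(\xi)=\F_q(f)$ forces $\xi_k=f_k$ whenever $A_{qk}(f)>0$, and in this way the equality spreads to all modes.

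For long times I use the hierarchical ansatz of \cite{ck94,fm94}. As $t'$ recedes from $t$, the vector $\phi$ moves from $1$ to $0$ along a continuous monotone path $f(s)$. The path is parametrized by $s=n^{-1}\sum_qf_q$ and is therefore Lipschitz. A closed set $P\subset[0,1)$, which contains $0$, marks the plateaus. The gap above the highest plateau is the FDT regime. Every other gap $(s^-,s^+)$ of $P$ is an aging sector with a clock $h$ of its own, in which $\phi$ depends on $\tau=h(t)-h(t')$ only. Different clocks are infinitely separated. Thus $\phi(t,t')$ is the smaller of $\phi(t,t'')$ and $\phi(t'',t')$, unless these belong to one sector. An interval in $P$ describes a continuum of time scales. The ansatz of \cite{latz01} is the case in which $P$ has two points.

Write $N_q=X_q\,\partial_{t'}\phi_q$, where $X_q(s)$ is constant in each sector and equals $1$ in the FDT regime, and define
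\begin{equation}
\chi_q(s)=\int_s^1X_q\,df_q,\quad
\sigma_q(s)=\int_s^1\sum_kA_{qk}X_k\,df_k,\quad
I_q(s)=-\int_0^s(f_q\,d\sigma_q+\F_q\,d\chi_q).
\end{equation}
Each integral in (\ref{N}) and (\ref{C}) splits into contributions of faster, equal and slower scales, and $D_q$ is negligible outside the FDT regime. At a plateau $s\in P$, Eq.~(\ref{N}) integrated over $t'$ and Eq.~(\ref{C}) give
\begin{equation}\label{plateau}
(\mu-\sigma)\chi=1,\qquad f/\chi-\chi\F(f)=I .
\end{equation}
In an aging sector let the superscripts $\pm$ denote values at $s^\pm$. With $w_q=-d\phi_q/d\tau$, $r_q=X_qw_q$, $\Sigma_q=\sum_kA_{qk}r_k$, and $*$ the convolution over $[0,\tau]$, the equations are
\begin{align}
r/\chi^+&=\chi^+\Sigma+\Sigma*r,\label{secR}\\
\phi/\chi^+-\chi^+M&=I^-+\int_0^\infty d\tau'\,\big[\Sigma(\tau')\phi(|\tau-\tau'|)+r(\tau')M(\tau+\tau')\big],\label{secC}
\end{align}
with $\phi(0)=f^+$ and $\phi(\infty)=f^-$. In the FDT regime put $\phi=f+(1-f)\psi$, where $f$ is the highest plateau. Then (\ref{C}) and (\ref{plateau}) give
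\begin{equation}\label{fdt}
(1-f)D\psi+\psi+\tilde\F(\psi)*\dot\psi=0,\qquad\tilde\F(\psi)=(1-f)[\F(\phi)-\F(f)].
\end{equation}
This is an equilibrium MCT equation. Its long time limit is the largest solution of $\psi/(1-\psi)=\tilde\F(\psi)$, which is obtained by iteration from $\psi=1$. For Brownian dynamics this is a theorem \cite{gs95}, and for Newtonian dynamics it holds whenever the limit exists \cite{goetze91}. The condition to be met in the FDT regime is therefore that this largest solution is $\psi=0$.

By a {\em solution} I mean plateaus, ratios, constants $\mu_q$ and scaling functions which satisfy this condition and Eqs.~(\ref{plateau})--(\ref{secC}), with $w_q>0$ and with $0<X_q\le1$ non decreasing in $s$. Being below the glass transition, $T<T_c$, means that $\xi/(1-\xi)<\F(\xi)$ for some $\xi\in[0,1)^n$. The following statements will be proved.

(i) For every admitted $\F$ there is a solution. Its scaling functions are completely monotone in all aging sectors.

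(ii) In every solution $X_q(s)=X(s)$ is independent of $q$. At every non zero plateau the largest eigenvalue of $B_{qk}=\chi_q^2A_{qk}(f)$ equals $1$, and the path is tangent to its eigenvector. There $X\ge\Lambda$, with the exponent parameter $\Lambda>0$ of Eq.~(\ref{Lambda}), and $X=\Lambda$ in a continuum of time scales.

(iii) For $T<T_c$ every solution has an aging sector with $X<1$.

(iv) Close to a generic transition there is exactly one aging sector, and its plateau and ratio are unique. On the other hand, for every $n$ there are quadratic vertices for which each solution has at least $n$ different ratios $X<1$.

I begin with the independence of the wave number. Differentiating (\ref{secC}), multiplying by $-X_q$ and subtracting (\ref{secR}) leaves
\begin{equation}\label{univ}
\sum_k(X_q-X_k)\Big[\chi_q^+(A_{qk}w_k)(\tau)+\int_0^\infty d\tau'\,r_q(\tau')(A_{qk}w_k)(\tau+\tau')\Big]=0 .
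\end{equation}
For a mode $q$ with the largest ratio all terms are non negative. Hence every $k$ with $A_{qk}>0$ has the same ratio, and by irreducibility all modes do. Conversely, (\ref{univ}) holds identically for a common ratio. Eq.~(\ref{secC}) then follows from (\ref{secR}) up to a constant, and (\ref{plateau}) at $s^\pm$ shows that this constant vanishes for $\tau\to\infty$. At almost every point of $P$ one may differentiate (\ref{plateau}). The result is that $df/ds$ and the vector with components $X_q\,df_q/ds$ are both non negative eigenvectors of $B$. By the Perron--Frobenius theorem they are positive and proportional. From now on $X$ is a scalar.

The next step turns the equations into an inequality. Define
\begin{equation}
g(s)=\int_0^s\frac{df}{\chi^2},\qquad\Delta(s)=g(s)-\F(f(s)),
\end{equation}
and call $s$ a {\em contact} if $\Delta(s)=0$. The {\em obstacle problem} asks for a monotone path with $f(s)<1$ for $s<1$, and for a non decreasing $X$ with values in $[0,1]$ and $X=1$ near $s=1$, such that
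\begin{equation}\label{obstacle}
\Delta\ge0\ \text{ on }[0,1),\qquad X\text{ is constant near every point which is not a contact.}
\end{equation}
From $d\chi=-X\,df$ one finds the identities
\begin{equation}\label{ident}
d(1/\chi+\sigma)=X\,d\Delta,\qquad d(f/\chi-\chi g-I)=X\,d(f\Delta).
\end{equation}
If (\ref{obstacle}) holds, then $\Delta\,dX=0$, and the right hand sides integrate to $X\Delta$ and $Xf\Delta$. Hence (\ref{plateau}) is satisfied at all contacts, with $\mu=1/\chi(0)+\sigma(0)$. Furthermore $X\le1$ implies $\chi\le1-f$, and so
\begin{equation}\label{bound}
g\ge f/(1-f).
\end{equation}
In particular, $1-f_q\ge c:=\min_k[1+\F_k(1)]^{-1}$ at every contact.

Consider an interval between two contacts on which $X>0$ is constant. There $\chi_q$ is linear in $f_q$, so that $f^+-f^-=\chi^+\chi^-[\F(f^+)-\F(f^-)]$. By the contact property $f^+>f^-$ in all components. Introduce
\begin{equation}
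u=\frac{\phi-f^-}{f^+-f^-},\quad y(u)=\frac{\F(\phi)-\F(f^-)}{\F(f^+)-\F(f^-)},\quad
\kappa=1-\frac{\chi^+}{\chi^-},\quad H(y)=\frac{y}{1-\kappa+\kappa y}.
\end{equation}
The polynomials $y_q$ have non negative coefficients, $y(0)=0$, $y(1)=1$, and $0<\kappa<1$. The sign of $\Delta_q$ is that of $u_q-H_q(y_q(u))$. With the transform $\Lc u(z)=z\int_0^\infty e^{-z\tau}u(\tau)\,d\tau$, Eq.~(\ref{secR}) becomes $(1-\kappa\Lc u)(1-\kappa+\kappa\Lc y)=1-\kappa$, or
\begin{equation}\label{alpha}
\Lc u=H(\Lc y).
\end{equation}
As in schematic models \cite{bckm96}, this has the form of the $\alpha$-relaxation equation of a liquid.

Every solution solves the obstacle problem. By (\ref{plateau}) and the first identity (\ref{ident}), $d\Delta/ds=0$ almost everywhere on $P$, and $\Delta$ takes equal values at the ends of each aging sector. Since $\Delta(0)=0$, all plateaus are contacts. Inside a sector, (\ref{alpha}) reads $y=(1-\kappa)u+\kappa(y+y*\dot u)$. Both $u$ and $y$ decrease, so $y*\dot u\le y\,(u-1)$. This gives $u\ge H(y)$, i.e.\ $\Delta\ge0$. In the FDT regime I take as the path the polygon through the iterates $\psi^{j+1}/(1-\psi^{j+1})=\tilde\F(\psi^j)$, $\psi^0=1$, which decrease to $0$. Between $\psi^{j+1}$ and $\psi^j$ one has $\psi/(1-\psi)\ge\tilde\F(\psi^j)\ge\tilde\F(\psi)$, which again is $\Delta\ge0$.

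I now construct a solution of the obstacle problem. The idea is to run the iteration just mentioned, but to lower $X$ slightly in each step. The iteration spends few steps away from its fixed points, so in the limit $X$ can change only at contacts.

Fix an integer $K$ and let $x_j=1-j/K$ for $j=0,\dots,K$. Consider vectors $1=f^0\ge f^1\ge\dots\ge f^K\ge f^{K+1}=0$. To them I assign the {\em lagged} memory functions
\begin{equation}\label{lag}
m^j=\F(f^{j-1})\quad(1\le j\le K),\qquad m^{K+1}=0 .
\end{equation}
They decrease with $j$. For each mode separately, determine positive numbers $\chi^1,\dots,\chi^{K+1}$ from
\begin{equation}\label{single}
\frac1{\chi^{j+1}}=\frac1{\chi^j}-x_j(m^j-m^{j+1}),\qquad
\chi^1+\sum_{j=1}^K\chi^j\chi^{j+1}(m^j-m^{j+1})=1 .
\end{equation}
Without the lag these would be the relations of the spherical model with broken replica symmetry \cite{cs92}. Regard the left side of the second equation as a function of $1/\chi^1$, on the half line where all $\chi^j$ are positive. It decreases strictly and tends to $0$ at infinity. It diverges at the lower end, because the first $\chi^j$ to diverge is either $\chi^1$ or has $m^{j-1}>m^j$. So there is exactly one root, and it depends continuously on the $m^j$. The new vectors
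\begin{equation}
\tilde f^j=\sum_{i=j}^K\chi^i\chi^{i+1}(m^i-m^{i+1})
\end{equation}
are again ordered and lie in $[0,1]^n$. This defines a continuous map of a compact convex set into itself, and Brouwer's theorem provides a fixed point.

Join the vectors of the fixed point to a polygon, with parameters $s_j$ at the corners, and put $X=x_j$ between $s_{j+1}$ and $s_j$. Eq.~(\ref{single}) gives $\chi^1=1-f^1$ and $\chi^{j+1}-\chi^j=x_j(f^j-f^{j+1})$. Therefore $\chi(s_j)=\chi^j$ and $g(s_j)=m^j$ for $j\ge1$. On a segment with $j<K$ it follows that $g\ge m^{j+1}=\F(f^j)\ge\F(f)$. On the last segment $X=0$, and at $f=\theta f^K$ one has $g=\theta m^K\ge\theta\F(f^K)\ge\F(f)$. Thus $\Delta\ge0$ everywhere. In the other direction, on a segment with $j\ge1$,
\begin{equation}\label{upper}
\Delta\le\F(f^{j-1})-\F(f^{j+1})\le C\,(s_{j-1}-s_{j+1}),
\end{equation}
where $C$ depends on $\F$ only. Finally, (\ref{bound}) at $s_1$ gives $1-f^1\ge c$. Hence $X=1$ for $s>1-c$, and $\chi\ge c(1-s)$, uniformly in $K$.

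Let $K\to\infty$. The paths are uniformly Lipschitz and the functions $X$ are monotone. Along a subsequence the paths converge uniformly, their derivatives converge weakly, and $X$ converges almost everywhere. Consequently $\chi$, $g$ and $\Delta$ converge locally uniformly on $[0,1)$, and $\Delta\ge0$ in the limit. If the limit has $\Delta_q(s)>0$, then $\Delta_q\ge\eta>0$ on a fixed neighborhood of $s$ for all large $K$. By (\ref{upper}) at most $1+2C/\eta$ segments meet this neighborhood, so $X$ varies there by $O(1/K)$. The limit therefore satisfies (\ref{obstacle}).

Criticality now appears as a condition of tangency. Take any solution of (\ref{obstacle}) and a contact $s>0$. The vector $\nu=[f(s+\epsilon)-f(s)]/\epsilon$ is non negative and has mean $1$, and
\begin{equation}\label{first}
\chi^2(s)\,\Delta(s+\epsilon)=\epsilon\,(\nu-B\nu)+O(\epsilon^2).
\end{equation}
So every limit point of $\nu$ obeys $B\nu\le\nu$ for $\epsilon\downarrow0$, and $B\nu\ge\nu$ for $\epsilon\uparrow0$. Multiply by the positive left Perron vector $\hat e$ of $B$. The first inequality shows that the largest eigenvalue is at most $1$, and the second that it is at least $1$. Then $\hat e\cdot(\nu-B\nu)=0$, which forces $B\nu=\nu$. Hence $\nu$ tends to the positive eigenvector $e$ with mean $1$. In the aging sectors next to the plateau this is the factorization $\phi_q=f_q+e_qG+o(G)$, with $G$ independent of $q$.

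The linear term of (\ref{first}) is removed exactly by $\hat e$. Since $\chi_q(s+\epsilon)=\chi_q-X(s\pm0)\,\epsilon\nu_q+o(\epsilon)$ for $\pm\epsilon>0$, the next order is
\begin{equation}\label{second}
\sum_q\hat e_q\chi_q^2(s)\,\Delta_q(s+\epsilon)=\epsilon^2\,[X(s\pm0)-\Lambda]\sum_q\frac{\hat e_qe_q^2}{\chi_q}+o(\epsilon^2),
\end{equation}
where
\begin{equation}\label{Lambda}
\Lambda=\frac{\frac12\sum_{qkp}\hat e_q\chi_q^2\,(\partial_k\partial_p\F_q)\,e_ke_p}{\sum_q\hat e_qe_q^2/\chi_q}>0 .
\end{equation}
Therefore $X(s\pm0)\ge\Lambda$, with equality if contacts accumulate at $s$ from that side. This completes the proof of (ii). For one correlator these relations between $X$ and $\Lambda$ are known \cite{rizzo13,lang26}. Because $A(0)=0$ and $\chi\le1$, no contact lies arbitrarily close to $0$. So either $0$ is the only contact and $X\equiv1$, or $X\ge\Lambda>0$ below the lowest positive contact. In both cases $X>0$ everywhere.

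To prove (i), let $P$ be the set of contacts of the limit constructed above. Eq.~(\ref{plateau}) holds on $P$. It remains to show that the dynamics can cross each gap. Inside a gap $g_q$ is a function of $f_q$ alone, so $g(\xi)$ is defined for all $\xi$ in the box $f^-\le\xi\le f^+$. For the highest gap the box is $f^-\le\xi<1$. I claim that {\em $g(\xi)\le\F(\xi)$ holds in the box only if $\xi$ is one of the adjacent plateaus}.

This follows from a sweeping argument, as used for elliptic equations \cite{sattinger}. Let $s\ge s^-$ be the smallest parameter with $f(s)\ge\xi$. If $s=s^-$, then $\xi=f^-$. Otherwise $f_q(s)=\xi_q$ for some $q$, and for each such $q$
\begin{equation}\label{sweep}
\F_q(f(s))\le g_q(s)=g_q(\xi_q)\le\F_q(\xi)\le\F_q(f(s)).
\end{equation}
The contact property gives $\xi=f(s)$ and $\Delta(s)=0$. Thus $s=s^+$, which is impossible in the highest gap. For that gap the claim says that $\psi=0$ is the only fixed point of (\ref{fdt}), as required.

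In an aging sector a solution of (\ref{alpha}) is needed which decreases from $u=1$ to $u=0$. As in \cite{gs95}, I use a map which preserves complete monotonicity. A function with $u(0)=1$ is completely monotone, i.e.\ a mixture of exponentials $e^{-\omega\tau}$ with $\omega\ge0$, if and only if $\Lc u$ is a complete Bernstein function with limit $1$ for $z\to\infty$. Complete Bernstein functions are closed under composition \cite{ssv}, and each $H_q$ is one. Sums and products of completely monotone functions are completely monotone. For $0<\eta<1$ the equation
\begin{equation}\label{map}
\Lc\tilde u=H\big(\Lc[(1-\eta)\,y(u)+\eta\,e^{-\tau}]\big)
\end{equation}
therefore defines a map $u\mapsto\tilde u$ of completely monotone vectors with initial value $1$. Use $-\dot u(0)=\lim_{z\to\infty}z(1-\Lc u)$ and $H'(1)=1-\kappa$. The initial slopes $\gamma=-(f^+-f^-)\dot u(0)$ then transform as
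\begin{equation}
\tilde\gamma=(1-\eta)B(s^+)\gamma+\eta(1-\kappa)(f^+-f^-).
\end{equation}
Here criticality enters. Since $B(s^+)e=e$, the condition $\gamma\le Le$ is preserved if $L$ is so large that $Le\ge1$. The functions which obey it form a convex set, which is compact for locally uniform convergence. The map is continuous on this set, because convergence of the transforms identifies the limit. The Schauder--Tychonoff theorem gives a fixed point $u^\eta$.

The limit $u^\eta(\infty)$ solves $u=H((1-\eta)y(u))$. It differs from $1$ and obeys $u\le H(y(u))$, so it vanishes by the claim. Rescale time such that the mean of the components of $u^\eta$ is $1/2$ at $\tau=1$, and let $\eta\to0$. By Helly's theorem a subsequence converges for $\tau>0$ to a completely monotone $u$. It solves (\ref{alpha}) by dominated convergence. Both $u(0+)$ and $u(\infty)$ solve $u=H(y(u))$. Their means are at least and at most $1/2$, respectively, so by the claim they equal $1$ and $0$.

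Finally replace the path in each aging sector by the orbit of its scaling function. Since $X$ is constant there, the values of $\chi$, $\sigma$ and $I$ on $P$ do not change. Eq.~(\ref{secR}) holds by construction, and (\ref{secC}) by the remark after (\ref{univ}). This proves (i).

For (iii), suppose that $X\equiv1$, so that $g=f/(1-f)$, and that $\xi/(1-\xi)<\F(\xi)$. At the smallest $s$ with $f(s)\ge\xi$, the chain (\ref{sweep}) holds with one strict inequality, which is absurd. Hence $X<1$ in the slowest sector. Then (\ref{bound}) is strict at the highest plateau. The non ergodicity parameter of the aging glass thus lies strictly below that of the equilibrium MCT with the same vertices.

I turn to the number of time scales. With a single aging sector, the contact and the tangency conditions are
\begin{equation}\label{one}
f/(1-f)=\F(f)\,[1-(1-X)f],\qquad\rho\big((1-f)^2A(f)\big)=1,
\end{equation}
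where $\rho$ is the largest eigenvalue. These are the conditions of \cite{latz01}, apart from a misprint there ($1-f_q$ in place of the last $f_q$ of the first equation).

Let $\F$ depend continuously on $T$. Call the transition generic if at $T_c$ the inequality $f/(1-f)\le\F(f)$ has exactly one non zero solution $f^c$, and if $\Lambda=\lambda<1$ at $f^c$ with $\chi=1-f^c$. Equality holds at $f^c$, since otherwise $\F/(1+\F)$ would be a larger solution. All non zero plateaus obey this inequality by (\ref{bound}), and they stay away from $0$ and $1$. So they tend to $f^c$ for $T\to T_c$. At the lowest of them $\chi^+\chi^-=f/\F(f)\to1-f^c$. Together with $\chi^+\le1-f$ this forces $\chi^-\to1$, and hence $X\to1$ uniformly.

Suppose that there were two non zero plateaus, at $s$ and $s+\epsilon$, for temperatures arbitrarily close to $T_c$. Then (\ref{first}) gives $\nu\to e$, and the expansion (\ref{second}), with $X=1+o(1)$ on the whole interval, gives $0=1-\lambda+o(1)$. So there is only one, and (\ref{one}) applies.

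At $(f^c,1)$ the linearization of the first equation (\ref{one}) is $(1-B)\,df=(1-f)f^2dX$. Multiplication by $\hat e$ gives $dX=0$, and so $df$ is a multiple of $e$. The derivative of $\rho$ along $e$ is a positive multiple of $\lambda-1\ne0$. The Jacobian is therefore regular, and $(f,X)$ is unique near $T_c$.

For the second part of (iv) take
\begin{equation}\label{example}
\F_q=v_qf_q^2+\varepsilon\Big(\sum_kf_k\Big)^2,\qquad4<v_1<\dots<v_n .
\end{equation}
That weakly coupled glasses should keep their temperatures and separate their time scales was proposed in \cite{ckp97,ck00}. Here it can be proved. Take any sequence of solutions with $\varepsilon\to0$, and regard $\chi_q$ as a function of $f_q$. It is concave with slope $-X$, and it equals $1-f_q$ for $f_q\ge1-c$. Along a subsequence it converges to a concave function $\chi$, for which $g\ge v_qf^2$, and which is linear wherever this inequality is strict.

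There is a point $f>0$ of equality, since otherwise $g=f/(1-f)$, which violates the inequality at $f=1/2$. At such a point $\chi=(2v_qf)^{-1/2}$ by tangency. There cannot be two of them. Between them the concave $\chi$ would lie strictly above the convex function $(2v_qf)^{-1/2}$, and $g$ would grow less than $v_qf^2$. Hence $\chi=1-f$ above a single point $\bar f_q$, and $\chi$ has a constant slope $-\bar X_q$ below it. Equality and tangency give
\begin{equation}
2v_q\bar f_q(1-\bar f_q)^2=1,\qquad\bar X_q=(1-\bar f_q)/\bar f_q .
\end{equation}
Because $\bar X_q\le1$, the root with $\bar f_q\ge1/2$ applies, and so $1>\bar X_1>\dots>\bar X_n$. Slopes of concave functions converge where the limit is smooth. For small $\varepsilon$ the function $X$ therefore takes values close to each $\bar X_q$, which proves (iv). Already for $n=2$ these quadratic vertices admit no solution with a single aging regime.

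The construction also yields the structure factor of the glass. At the highest plateau, (\ref{plateau}) gives
\begin{equation}\label{struc}
\mu_q=1+\int_0^1X\,d(f_q\F_q).
\end{equation}
In \cite{latz01} one has $\mu_q=m\beta c_B^2S_q$, with the particle mass $m$, the inverse temperature $\beta$ and a bare sound velocity $c_B$. So (\ref{struc}) extends the equation for $S_q$ given there to any number of time scales. Suppose that $c_B$ and the admitted $\F$ depend continuously on $S$ in a compact box. Suppose also that $1/(m\beta c_B^2)$ and $[1+\F(1)]/(m\beta c_B^2)$ always lie in this box. The integral in (\ref{struc}) is between $0$ and $\F_q(1)$, so $S$ can be added to the unknowns of Brouwer's theorem. All estimates are uniform in $S$, and the limit $K\to\infty$ solves (\ref{struc}) as well.

The exponent relations of \cite{latz01} now have a counterpart at every isolated plateau. The usual expansion \cite{goetze91} of (\ref{fdt}) and (\ref{alpha}) gives $\Gamma^2(1-a)/\Gamma(1-2a)=\Lambda/X(s+0)$ for the approach to the plateau, and $\Gamma^2(1+b)/\Gamma(1+2b)=\Lambda/X(s-0)$ for the departure from it. I have not proved these power laws, but (ii) guarantees that both equations can be solved with $a,b\ge0$.

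Several questions remain open. The asymptotic equations do not fix the clocks, and uniqueness was shown only for the plateau and the ratio near $T_c$. Numerical solutions of some models with one correlator keep a memory of the initial state \cite{ffr20,lsd25,citro25}, which was dropped here. The rigorous results on the quench itself in \cite{sellke24,huang25} concern one correlator and do not determine $X$. It therefore remains to be seen which quenches reach the solutions found above. For a given liquid, Eqs.~(\ref{lag}) and (\ref{single}) are a finite algebraic system from which such a solution can be approximated. It would be interesting to learn from them whether hard spheres need more than one effective temperature deep in the glass.

\end{document}
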